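\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Single tiles which force irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinwheel reptiles allow irrational rotations between tiles, but do not force them. The known aperiodic monotiles in the plane need at most twelve orientations. We construct aperiodic monotiles, finite unions of polygons, which force arbitrarily many directions. These directions differ by irrational angles and can approximate any given distribution. In dimension three and higher, if boundaries of positive volume are admitted, one tile can replace any finite set of tiles with matching rules.
\end{abstract}

\section{Monotiles and their orientations}
A non-empty compact set $T\subset\mathbb R^d$ which is the closure of its interior will be called a \emph{tile.} A \emph{tiling} by $T$ is given by isometries $g_\nu$ such that
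\[ \mathbb R^d=\bigcup_\nu g_\nu(T) \]
and no two of these sets \emph{overlap,} that is, share an interior point. Reflections are allowed, and $T$ need not be connected. The linear part of $g_\nu$ is the \emph{orientation} of the tile $g_\nu(T).$ If $T$ admits tilings, and none of them is invariant under a non-zero translation, then $T$ is an \emph{aperiodic monotile.}

In the pinwheel tilings of Conway and Radin, orientations are equidistributed on the circle. Radin \cite{R} enforced these tilings by a large finite set of tiles, and Goodman-Strauss \cite{Go} did the same for general substitutions. Bandt, Mekhontsev and Tetenov \cite{BMT} presented a single fractal reptile with the same statistical symmetry. They asked whether it is aperiodic, and noticed that it has periodic tilings, like the triangle. So both shapes permit irrational rotations without needing them.

Several aperiodic monotiles in the plane are now known: the disconnected tile of Socolar and Taylor \cite{ST}, the hat and the spectre \cite{Hat,Spectre}, and the disconnected polyomino of Demaine and Langerman \cite{DL}. Each has tilings with at most twelve orientations, and all rotation angles are multiples of $30^o.$ In space, the Schmitt-Conway-Danzer tile without its mirror image forces irrational rotations around one fixed axis \cite{BG}. We do not know of an earlier plane tile which forces even one irrational rotation.

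We show that \emph{a single plane tile can force arbitrarily many irrational rotations, with almost arbitrary statistics.} Every probability distribution of angles modulo $60^o$ is enforced by an aperiodic monotile, up to an error as small as we like and up to an isometry of the tiling. For the uniform distribution, this gives statistical circular symmetry modulo $60^o$ with any prescribed accuracy.

The tile is constructed in Section 2, and its tilings are described by Theorem \ref{T1} in Section 3. The method is related to work on common fundamental domains of several lattices \cite{K,GK}. Aperiodicity comes from the rules of \cite{ST}. Keys, holes, and randomly chosen sets which exclude unwanted positions are also used in \cite{DL}. In Section 4 we prove that for $d\ge 3$ \emph{one tile can replace any finite set of tiles with matching rules,} whatever rotations occur. This applies to the quaquaversal tiling \cite{CR}.

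Both results have limits. Our plane tiles are disconnected, and each forces only finitely many orientations. We could not decide whether one plane tile can force infinitely many. The tile of Section 4 does so in space, but it is of Banach-Tarski type. Its boundary has positive volume, so that it tiles in the topological sense above, and not in the sense of measure.

\section{Construction of the plane tile}
Let $E=\mathbb Z[e^{2\pi i/3}]\subset\mathbb C$ be the hexagonal lattice, with cell area $A=\sqrt3/2.$ Let $D$ be the group of its twelve symmetries which fix $0,$ and $C$ the subgroup of six rotations. A \emph{polygonal set} is a finite union of closed triangles. In statements on polygonal partitions we neglect the boundaries.

Fix a prime $N\equiv 1 \bmod 3,$ angles $\alpha_1,...,\alpha_N,$ and $\varepsilon>0.$ There is $\rho\in E$ with $|\rho|^2=N.$ By Hecke's theorem \cite{He}, every open sector contains primes of $E$ whose norms are arbitrarily large rational primes. Take $N$ such primes with different norms, multiply the first by $\rho,$ and call the resulting numbers $q_1,...,q_N.$ The sectors can be chosen so that
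\begin{equation}\label{angles}
u_j=\bar q_j/q_j=e^{i\theta_j}\quad\mbox{ with }\quad |\theta_j-\alpha_j|<\varepsilon .
\end{equation}
Put $p_j=|q_j|^2,$ $Q=q_1\cdots q_N,$ and $P=Q\bar Q.$ The $2N$ numbers $q_j,\bar q_j$ are pairwise coprime, and $N$ divides $p_1.$ By unique factorization, $\theta_1,...,\theta_N,\pi$ are linearly independent over $\mathbb Q.$ All $p_j$ are assumed to be large, depending on $N$ only.

Our first aim is a $D$-invariant polygonal set $S$ for which the sets
\begin{equation}\label{base}
u_jS+e\quad\mbox{ with }\quad j=1,...,N,\ e\in E
\end{equation}
form a tiling. We need a combinatorial fact. In a product of $N$ finite sets, a \emph{$j$-line} is obtained by fixing all coordinates except the $j$th.

\begin{Proposition}[Colorings of a grid]\label{P1}\hfill\\
Let $G$ be a product of $N$ sets of sufficiently large sizes $p_1,...,p_N.$ For each $j$ and each $j$-line $\ell,$ let an integer $m(\ell)$ with $|m(\ell)-p_j/N|\le 61$ be given. Assume that for each $j$ these integers add up to $|G|/N.$ Then every coloring of at most $60N$ points with colors $1,...,N$ extends to a coloring of $G$ with exactly $m(\ell)$ points of color $j$ on each $j$-line $\ell.$
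\end{Proposition}

{\it Proof. } Let $p=\min p_j.$ Put $v_j(x)=m(\ell)/p_j$ where $\ell$ is the $j$-line through $x.$ The function $f=1-\sum_j v_j$ has mean zero and size $O(1/p).$ With $M_j$ denoting the average along $j$-lines, define
\[ w_j=v_j+(1-M_j)M_{j-1}\cdots M_1f . \]
Then $w_j$ has sum $m(\ell)$ on each $j$-line $\ell,$ we have $\sum_jw_j=1,$ and $w_j=1/N+O(1/p).$

Let $R_k$ be the set of values which are not the $k$th coordinate of a precolored point. For a precolored point $x,$ let $\psi_x(y)=\prod_k\phi_k(y_k),$ where $\phi_k$ equals $1$ at $x_k,$ equals $-1/|R_k|$ on $R_k,$ and vanishes elsewhere. This function has sum zero on all lines. It is $1$ at $x,$ zero at the other precolored points, and $O(1/p)$ at all remaining points. If $x$ has color $i,$ we add $(\delta_{ij}-w_j(x))\psi_x$ to $w_j,$ for all $j.$

After doing this for all precolored points, the $w_j$ are non-negative and have the same sums as before. At a precolored point, only the given color has positive weight. So we have a weighting of the bipartite incidence graph of points and lines, with integer sums at all vertices. The incidence matrix of a bipartite graph is totally unimodular \cite{Sch}. Hence there is a non-negative integer weighting with the same sums which uses only edges of positive weight. This is the required coloring. \hfill $\Box$ \medskip

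The relative positions of tiles in \eqref{base}, or \emph{neighbor maps} in the terminology of \cite{BMT}, are
\[ z\mapsto k^{-1}\bigl(u_j^{-1}(u_l\,k'(z)+e)\bigr)\quad\mbox{ with }\quad k,k'\in D,\ e\in E,\ 1\le j,l\le N. \]
They form a closed discrete set $J$ of isometries which contains the inverses of its elements. The identity arises only for $j=l,\ k=k',\ e=0.$ Let us call a polygonal set $W$ in the disk $|z|<P/2$ \emph{sparse} if
\begin{enumerate}
\item[(i)] $g(W)\cap W=\emptyset$ for all $g\in J\setminus\{id\},$ and
\item[(ii)] each coset of $P^{-1}E$ contains at most five points of $W.$
\end{enumerate}
We write $DW$ for the union of the sets $k(W),\ k\in D.$

\begin{Proposition}[Completion of a sparse set]\label{P2}\hfill\\
Every sparse set $W$ is contained in a $D$-invariant polygonal set $S$ for which \eqref{base} is a tiling.
\end{Proposition}

{\it Proof. } First we decide how many points of $S$ will lie over each point $z$ of the torus $\mathbb C/E.$ Call this number $s(z).$ The group $P^{-1}E/E$ is the direct sum of the $2N$ groups $q_j^{-1}E/E$ and $\bar q_j^{-1}E/E.$ Numbering their elements, we get coordinates $a_j,b_j\in\{0,...,p_j-1\}$ on each coset. Start with $s=1$ where $\sum_j(a_j+b_j)\equiv 0\bmod N,$ and $s=0$ elsewhere.

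The coset contains at most 60 points of $DW,$ counted with multiplicity modulo $E.$ For each of them, with first coordinates $(a_1,b_1),$ we make a switch which keeps the other coordinates fixed. We add $1$ at $(a_1,b_1)$ and $(a',b'),$ and subtract $1$ at $(a',b_1)$ and $(a_1,b').$ Here $a',b'$ are chosen so that $s=1$ at the last two points, and so that they occur in no earlier switch and in none of the given points. This is possible since $p_1/N$ is large. Now $s(z)$ is at least the number of points of $DW$ over $z,$ and
\begin{equation}\label{sums}
\begin{array}{l}
\mbox{the sum of $s$ over a coset of $q_j^{-1}E/E$ or $\bar q_j^{-1}E/E$ differs}\\
\mbox{from $p_j/N$ by at most 61, and equals $p_1/N$ for $j=1.$}
\end{array}
\end{equation}
The group $D$ permutes almost all cosets of $P^{-1}E$ freely. We make our choices on a fundamental triangle, constant on the pieces of a polygonal partition, and extend them by symmetry. This preserves \eqref{sums}. Place $s(z)$ \emph{tokens} over each $z.$ Then $D$ acts on the tokens, and the points of $DW$ are identified with some of them, in a way compatible with $D.$

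Next we decide where the $N$ rotated copies of a token will lie. Each coset of $Q^{-1}E/E$ in the torus is a grid $G$ with $P$ points, whose $j$-lines are cosets of $q_j^{-1}E/E.$ To a token $t$ over $z$ we assign the $j$-line
\[ \ell_j(t)=u_jz+q_j^{-1}E , \]
which is well defined since $u_jE\subset q_j^{-1}E.$ Let $m(\ell)$ count the tokens with $\ell_j(t)=\ell.$ These are the tokens over a coset of $\bar q_j^{-1}E/E,$ so $|m(\ell)-p_j/N|\le 61.$ The sum of $m$ over the $j$-lines of $G$ counts the tokens over a coset of $u_j^{-1}Q^{-1}E/E.$ This group has $P$ elements. It contains $q_1^{-1}E/E$ for $j\ne1,$ and $\bar q_1^{-1}E/E$ for $j=1.$ By \eqref{sums} the sum is $P/N.$

For $y\in DW,$ give color $j$ to the point $u_jy$ of the torus. By (i) all these points are different, and by (ii) at most $60N$ of them lie in $G.$ Proposition \ref{P1} extends the coloring. Thus there are bijections $\beta_j$ from the tokens to the points of color $j,$ with $\beta_j(t)\in\ell_j(t),$ and with $\beta_j(y)=u_jy$ for $y\in DW.$ Again the choices are piecewise constant. We make them for one grid in each $C$-orbit, and extend them so that the $\beta_j$ commute with $C.$

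Finally we lift each token $t$ over $z$ to a point $t^*=z+e$ of the plane, $e\in E,$ such that
\begin{equation}\label{crt}
u_jt^*\equiv\beta_j(t)\quad\mbox{ and }\quad u_j\overline{t^*}\equiv\beta_j(\bar t\,) \pmod E\qquad\mbox{ for all } j.
\end{equation}
Multiplication by $u_j$ maps $E/q_jE$ bijectively onto $q_j^{-1}E/E.$ So \eqref{crt} prescribes $e$ modulo each $q_j$ and each $\bar q_j.$ By the Chinese remainder theorem, there is exactly one solution $t^*$ in the hexagonal Voronoi cell of $PE$ around $0.$ Uniqueness shows that $t\mapsto t^*$ commutes with $D$ and fixes the points of $DW.$ Let $S$ be the closure of the set of all $t^*.$ It is polygonal, and the map $(j,t)\mapsto u_jt^*\equiv\beta_j(t)$ is a bijection onto the torus. This says that \eqref{base} is a tiling. \hfill $\Box$ \medskip

We use the freedom in the choice of $W$ to prevent other relative positions. Let $B$ be the disk $|z|\le 0.4P.$ Take a point inside $B$ which is fixed by no map in $J\setminus\{id\},$ and a square $W_0\subset B$ around it. The square should be so small that it fulfils (i), has diameter less than $1/P,$ and that its images under $J$ cover less than one percent of $B.$

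\begin{Proposition}[Exclusion of neighbor maps]\label{P3}\hfill\\
Let $K$ be a compact set of isometries $h$ with $|h(0)|\le P/\sqrt3,$ disjoint from $J.$ There is a polygonal set $W_1,$ disjoint from $W_0,$ such that $W_0\cup W_1$ is sparse and $W_1$ overlaps $h(W_1)$ for every $h\in K.$
\end{Proposition}

{\it Proof. } Only finitely many $g\in J$ matter below, and all constants are independent of the small number $r>0.$ Choose $n=\lceil r^{-3/2}\rceil$ points $y_i\in B$ independently and uniformly. Call $y_i$ \emph{good} if it has distance greater than $4r$ from all $g(W_0),$ and from all $g(y_l)$ with $(g,l)\ne(id,i),$ for $g\in J.$ Let $W_1$ consist of squares of side $2r$ centered at the good points. Then (i) holds. The probability that five of these squares meet one coset of $P^{-1}E$ is $O(n^5r^8)=O(r^{1/2}).$ Otherwise (ii) holds.

Fix $h\in K.$ Let $X$ be the number of pairs $i\ne l$ of good points with $|y_i-h(y_l)|<r/2.$ The lens $B\cap h^{-1}(B)$ covers more than a tenth of $B.$ Remove those $y$ for which $y$ or $h(y)$ is within $5r$ of $\partial B$ or of some $g(W_0).$ Remove also those $y$ for which $y$ or $h(y)$ is moved by at most $5r$ by some $g\ne id,$ and those with $|g(y)-h(y)|\le 5r$ for some $g.$ The last two sets have area $O(r),$ uniformly in $h,$ since $K$ has positive distance from $J.$ More than five percent of $B$ remain.

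If $y_l$ lies in the remaining set and $|y_i-h(y_l)|<r/2,$ both points are good unless a third point spoils them, which has probability $O(nr^2)=o(1).$ Hence $\mathbb EX\ge c\,n^2r^2.$ Good points are $4r$-separated, so moving one of the $y_i$ changes $X$ by a bounded amount. The bounded differences inequality \cite{Mc} gives
\[ {\rm Prob}(X=0)\le\exp\bigl(-c'(\mathbb EX)^2/n\bigr)\le\exp(-c''r^{-1/2}). \]
There are $O(r^{-3})$ maps in $K$ which approximate every $h\in K$ within $r/2$ on $B.$ For small $r,$ with positive probability (ii) holds and $X>0$ for all these maps. Then each $h\in K$ has good points with $|y_i-h(y_l)|<r,$ and the corresponding squares overlap. \hfill $\Box$ \medskip

We now specify $K.$ Let $\Delta$ be a closed disk of radius $\delta$ in the interior of $W_0.$ Let $F$ be the set of those $u$ with $|u|=1$ for which the group $PE+uPE$ misses some open disk of radius $2\delta.$ \emph{The set $F$ is finite.} Indeed, the closure of this group is $C$-invariant and is not the whole plane, so it is a hexagonal lattice. Its mesh is at least $2\delta,$ so it contains $PE$ with bounded index. There are finitely many such lattices, and each has finitely many points $uP$ of modulus $P.$

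Choose $\eta>0$ so small that $P^2/(1-\eta)^2<P^2+1.$ Let $K$ consist of the maps
\begin{equation}\label{K}
\begin{array}{ll}
z\mapsto uz+b & \mbox{with } |b|\le P/\sqrt3,\ u\in F,\ \mbox{ and } u\notin C\,u_l/u_j \mbox{ for all } j,l,\\
z\mapsto z+b & \mbox{with } \delta\le|b|\le 1-\eta .
\end{array}
\end{equation}
This compact set is disjoint from $J,$ since the non-zero translations in $J$ have length at least $1.$ Propositions \ref{P3} and \ref{P2} provide $W_1$ and $S.$ The area of $S$ is $A/N.$ Since $u_1PE\subset E,$ the translates of $S$ by $PE$ do not overlap. The $D$-invariant set $D(\Delta\cup W_1)$ will be called the \emph{core.}

It remains to add the rules of Socolar and Taylor. Let $V$ be the set of the twelve vectors of length $1$ or $\sqrt3$ in $E.$ A \emph{flag} $f$ is a vector $v\in V$ together with one side of the line $\mathbb Rv.$ The flag with vector $-v$ and the same side is denoted by $f^-.$ The marked hexagon of \cite{ST} selects one flag for each $v\in V,$ by its stripes for length $1$ and by its corner marks for length $\sqrt3.$ A \emph{valid configuration} assigns to each $x\in E$ an image of this selection under $D,$ such that $f^-$ is selected at $x+v$ whenever $f,$ with vector $v,$ is selected at $x.$ This restates their rules R1 and R2. By \cite[Theorem 1]{ST}, \emph{valid configurations exist, and none has a non-zero period.}

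The group $D$ acts simply transitively on the flags of each length. So we can assign triangles $H_f$ to the flags, with $H_{k(f)}=k(H_f),$ by choosing one triangle for each length. We take two disjoint, non-congruent scalene triangles of equal area in the interior of $W_0\setminus\Delta.$ Their area should be less than $1/13$ of the area of each component of the interior of $S.$

\emph{Our tile $T$ is obtained from $S$ as follows. For each of the twelve selected flags $f,$ with vector $v,$ remove the interior of the hole $H_f$ and add the key $Pv+H_{f^-}.$}

The keys lie in the interiors of the sets $S+Pv.$ So they are components of $T,$ and all other components of the interior of $T$ are larger. The tile has area $A/N$ and contains the core.

\section{The directions in a tiling}
Every plane isometry can be written as $z\mapsto e^{i\theta}k(z)+b$ with $k\in D.$ We call $b$ the \emph{center} of the corresponding tile, and $\theta$ modulo $60^o$ its \emph{direction.}

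\begin{Theorem}[Aperiodic monotiles with irrational rotations]\label{T1}\hfill\\
Let $N\equiv1\bmod 3$ be a prime, let $\alpha_1,...,\alpha_N$ be arbitrary angles, and $\varepsilon>0.$ There are a polygonal set $T$ and angles $\theta_j$ with $|\theta_j-\alpha_j|<\varepsilon$ such that the following holds.
\begin{enumerate}
\item[a)] $T$ tiles the plane, and no tiling by $T$ has a non-zero period.
\item[b)] Every tiling by $T$ has exactly $N$ directions, each with frequency $1/N.$ For some $c,$ they are either $c+\theta_1,...,c+\theta_N$ or $c-\theta_1,...,c-\theta_N.$
\item[c)] The numbers $\theta_1,...,\theta_N,\pi$ are rationally independent. Every tiling contains touching tiles whose directions differ by an irrational angle.
\end{enumerate}
\end{Theorem}

{\it Proof. } We take $T$ and $\theta_j$ from Section 2. For a valid configuration, place at each point $Px,\ x\in E,$ the corresponding image of $T$ under $D.$ An isometric copy of such a family will be called a \emph{layer.} Since the keys fill exactly the holes, the layer covers the same set as the translates $S+Px,$ without overlap. As $u_jPE\subset E,$ the tiling \eqref{base} splits into finitely many copies of this family of translates. Replacing each by a layer, we get a tiling by $T.$

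Now consider an arbitrary tiling, a tile $g(T),$ and one of its holes $g(H_f),$ where $f$ has vector $v.$ Some component of the interior of another tile $g'(T)$ meets the hole. It cannot meet the boundary of the hole, which belongs to $g(T).$ So it lies inside, and by comparison of areas it is a key which fills the hole. Our two triangles are non-congruent and have no symmetries. Hence $g^{-1}g'$ has the form $z\mapsto Pv+k(z)$ with $k\in D,$ where $k$ maps a selected flag to $f^-.$ Only one tile can have this form, because two of them would share their core. Repeating the argument, we see that every tile belongs to a unique layer.

Each layer covers the fraction $1/(NP^2)$ of the plane, so there are exactly $NP^2$ layers. Two tiles belong to the same layer if and only if they are joined by a chain in which each tile touches a key of the preceding one. Thus a period of the tiling permutes the layers, and some multiple of it preserves a layer. This multiple maps keys to keys, so it belongs to the lattice of the layer, and gives a period of a valid configuration. It must be zero, which proves a).

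For b), consider two layers. After a rigid motion, their cores are the images of the core under the maps $z\mapsto z+Px$ and $z\mapsto u(z+Px)+b,$ with $x\in E.$ The copies of $\Delta$ in these layers do not overlap, so $u\in F.$ By a translation from $PE$ we can achieve $|b|\le P/\sqrt3.$ Since the copies of $W_1$ do not overlap either, \eqref{K} shows that $u\in Cu_l/u_j$ for some $j,l.$ Thus any two directions in the tiling differ by some $\theta_l-\theta_j.$

Subtract one direction from all the others. The results have the form $\theta_l-\theta_j$ with $l\ne j.$ By rational independence, two of them can have a difference of this form only if they have the same $l$ or the same $j.$ Consequently all have the same $l,$ or all have the same $j.$ So the directions form a subset of $\{c+\theta_j\}$ or of $\{c-\theta_j\}.$

Two tiles with the same direction have centers at distance greater than $1-\eta.$ Distances below $\delta$ are excluded by $\Delta,$ and the others by \eqref{K}. By Thue's theorem on circle packings \cite{FT}, these centers have density at most $1/(A(1-\eta)^2).$ The centers of one layer have density $1/(AP^2).$ By the choice of $\eta,$ at most $P^2$ layers have the same direction. There are $NP^2$ layers and at most $N$ directions. So all $N$ directions occur, each in exactly $P^2$ layers. This proves b).

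The independence in c) was noted after \eqref{angles}. Since the plane is connected and the tiling is locally finite, some tiles with different directions touch. \hfill $\Box$ \medskip

Taking the $\alpha_j$ as quantiles, we approximate any probability distribution of directions. For equally spaced $\alpha_j$ and small $\varepsilon,$ the frequency of directions in any arc differs from the normalized length of the arc by at most $2/N,$ in every tiling. The differences of directions generate a free abelian group of rank $N-1.$ For the pinwheel triangle, the corresponding group has rank one.

\section{A second construction, in space}
A \emph{finite rule} consists of finitely many labelled tiles $A_\lambda\subset\mathbb R^d$ and a finite list of contacts. A tiling by these tiles is \emph{legal} if $(\lambda,g^{-1}g',\mu)$ is in the list whenever two of its tiles $g(A_\lambda)$ and $g'(A_\mu)$ intersect.

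\begin{Theorem}[One tile for any finite rule]\label{T2}\hfill\\
Let $d\ge3,$ and consider a finite rule which admits a legal tiling. There are a tile $T$ and a finite set $R$ of rotations with the following properties.
\begin{enumerate}
\item[a)] Every legal tiling becomes a tiling by $T$ when each tile $g(A_\lambda)$ is replaced with three suitable tiles $g\rho(T),\ \rho\in R.$
\item[b)] Every tiling by $T$ arises in this way from a legal tiling.
\end{enumerate}
Here each $A_\lambda$ is placed so that it contains $0$ in its interior.
\end{Theorem}

The use of dense open sets and free rotations goes back to Dougherty and Foreman \cite{DF}. The construction by widely separated finite trees follows \cite{MU,Br}. The additional task is to exclude all unintended tilings. \medskip

{\it Proof. } We scale the $A_\lambda$ to diameter less than $1/10.$ Now $B$ denotes the open unit ball, and a tile placed by $g$ has \emph{center} $g(0)$ and \emph{ball} $g(B).$ We add one of finitely many colors to each label, so that tiles whose balls meet have different labels. With enough colors, every legal tiling has such colorings, and we consider all of them. The \emph{type} of a tile is the labelled patch of all tiles whose balls meet its ball, pulled back by $g^{-1}.$ There are finitely many types $i,$ since nearby tiles are joined by chains of contacts of bounded length. A \emph{role} is a pair $a=(i,s)$ with $s\in\{1,2,3\}.$ A tile of type $i$ will be replaced with the tiles $g\rho_{(i,s)}(T).$

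\emph{Choice of rotations.} Let $\Gamma_0$ be the countable group generated by the contacts. We choose $\rho_a\in SO(d)$ so that no product
\begin{equation}\label{word}
(\rho_{b_n}^{-1}h_n\rho_{a_n})\cdots(\rho_{b_1}^{-1}h_1\rho_{a_1})\quad\mbox{ with }\ n\ge1,\ h_k\in\Gamma_0,\ a_k\ne b_k,\ a_{k+1}\ne b_k
\end{equation}
is the identity. This is true for almost all choices if no such product has trivial linear part for all choices. By Zariski density we can test this in $SO(d,\mathbb C).$ Take isotropic vectors $e,f$ with $e\cdot f=1.$ Let $D_t$ multiply $e$ by $t$ and $f$ by $1/t,$ and fix their orthogonal complement. For $\rho_a=L_aD_tM_a,$ the coefficient of $t^{2n}$ in the linear part of \eqref{word} is a matrix of rank one, multiplied by the factors
\[ (L_{b_k}e)\cdot(h_kL_{a_k}e)\quad\mbox{ and }\quad (M_{a_{k+1}}^{-1}f)\cdot(M_{b_k}^{-1}f), \]
where $h_k$ stands for its linear part. For $d\ge3$ the orbits of $e$ and of $f$ span $\mathbb C^d,$ and each factor involves two different roles. So no factor vanishes for all $L_a,M_a\in SO(d,\mathbb C).$ Since the group is irreducible as a variety, neither does their product. This proves the claim.

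Let $\Gamma$ be generated by $\Gamma_0$ and the $\rho_a.$ A point is \emph{generic} if its stabilizer in $\Gamma$ is trivial and its orbit avoids $\partial B.$ Almost all points are generic.

\emph{A forest of conditions.} For a type $i$ and a generic $x\in B,$ take the tiles of the patch $i$ whose balls contain $x.$ This labelled patch with marked point $x,$ up to isometry, is called a \emph{site.} We say that $\rho_a^{-1}(x)$ belongs to this site in the role $a=(i,s).$ Each generic point of $B$ belongs to exactly one site in each role. Since the labels in a site are different, each role occurs there at most once. Two points of a site in roles $a\ne b$ are related by a map $\rho_b^{-1}h\rho_a$ from a fixed finite set, with $h\in\Gamma_0.$

Join each site to its points. A cycle or double edge would give a product \eqref{word} which fixes a generic point. So this bipartite graph is a forest of bounded degree. Any finite part of it is reproduced, by the same maps of $\Gamma,$ when one of its points is moved to a nearby generic point.

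A \emph{state} of a site is obtained by choosing one of its tiles, and one number $s$ for each type $i$ of this tile which occurs in the site. The points in these roles $(i,s)$ get value 1, all others get value 0. Any values at two points occur in some state, provided one of them is 0. Two points from different types of the same tile can also both have value 1.

A \emph{block} is a finite subtree with consistent states and values. \emph{Finitely many blocks in one tree, at mutual distances greater than 10, extend to a block on any finite subtree which contains them.} To see this, work outward from one of the blocks. When a vertex at distance 5 from another block is reached, the connecting path contains one point whose value is not fixed by its two ends. Give it value 0, and choose states at the two adjacent sites. At all other sites only one value is prescribed.

\emph{Definition of $T.$} We choose blocks in stages. After each stage, any two blocks will be nested or at distance greater than 20, and the 20-neighborhood of their union will have components of bounded size. The points of this neighborhood will be the generic points of finitely many small balls, which we call \emph{used.}

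At one stage we take finite subtrees in finitely many different trees, whose orbits avoid the boundaries of the used balls. We enlarge them by all the components just mentioned which they meet, and turn them into blocks which extend the old blocks inside. The other old blocks have distance greater than 20 from them. Then we copy each new block, by letting one of its points run through the generic points of a ball of small radius $r.$

For small $r,$ the copies have the same position relative to the old blocks as the original. Their mutual distances exceed any given bound, because generic points have trivial stabilizer. So the required properties are preserved. We also choose the radii so that the closures of the used balls are nested or disjoint, that all later radii are below half the first radius $r_1,$ and that the union $Z$ of all closed used balls has volume less than $\eta.$ The small number $\eta>0$ will be specified below.

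Let $m=d^2+d,$ and let $\mathbb K$ be the field generated by the coefficients of $\Gamma.$ At the first stage we give value 1 to the points of a finite set $Y\subset B$ whose coordinates are algebraically independent over $\mathbb K.$ We choose $Y$ so dense, and $r_1$ so small, that every isometry $h$ with $|h(0)|\le2-\eta$ maps more than $2m$ of the balls of radius $r_1$ around points of $Y$ into $B.$

The later stages handle countably many tasks, for each ball $O\subset B$ with rational center and radius. One task is to include some point of $O,$ with its 2-neighborhood, in a block. The other tasks are given by finitely many $\gamma_k\in\Gamma$ and values $\epsilon_k\in\{0,1\}.$ Whenever it is possible to give the values $\epsilon_k$ to the points $\gamma_k(y)$ for some $y\in O,$ we do so.

Let $U$ be the union of the open balls whose generic points received value 1, and let $T$ be the closure of $U.$ Points of value 0 do not belong to $T.$ The tasks have three consequences.
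\begin{enumerate}
\item[(1)] If $y\in B\setminus Z$ is generic, any block within distance 10 of $y$ has its values realized at points arbitrarily near to $y.$
\item[(2)] If $\gamma\in\Gamma,$ and generic points $y,\gamma(y)\in B\setminus Z$ have distance greater than 10 in the forest, then $U$ meets $\gamma(U).$
\item[(3)] An open ball of radius $r_1$ in $B\setminus U$ has its center in $\Gamma Y.$
\end{enumerate}
For (3), note that a rational ball in $B\setminus U$ was covered by finitely many closed used balls when we tried to put value 1 there. By connectedness it lies in one of them. So a ball of radius $r_1$ in $B\setminus U$ must be a used ball of the first stage.

\emph{Proof of a).} Take a colored legal tiling, placed by maps from $\Gamma_0.$ For generic $x,$ the points $(g\rho_a)^{-1}(x)$ which come from the tiles whose balls contain $x,$ in their actual roles, belong to one site. On a dense set of $x,$ this site and its points lie in a block. Then exactly one of the points has value 1. So the open sets $g\rho_a(U)$ are disjoint and have dense union. The family is locally finite, and their closures form a tiling.

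\emph{Possible neighbor maps.} Suppose that $T$ and $h(T)$ do not overlap, and $|h(0)|\le2-\eta.$ By (3), more than $2m$ points $y\in Y$ fulfil an equation $h(y)=\gamma(y')$ with $\gamma\in\Gamma,\ y'\in Y.$ The map $h$ has $m$ coefficients. So all but at most $m$ points of $Y,$ which we call free, have coordinates that are jointly algebraically independent over $\mathbb K(h).$ More than $m$ free points $y$ fulfil such an equation, and no two of them can have the same $y'.$ Thus for one of them $y'$ is free as well. Independence now implies $y'=y$ and $h=\gamma\in\Gamma.$

Let $y,h(y)\in B\setminus Z$ be generic. Since $U$ and $h(U)$ are disjoint, (1) and (2) show that \emph{$y$ and $h(y)$ lie in a common site, and do not come from different types of the same tile.} In all other cases both points could get value 1.

\emph{Proof of b).} Let $\{g_\nu(T)\}$ be any tiling. If two centers have distance at most 1 and $\eta$ is small, a point $y$ as above exists. So the neighbor map belongs to a fixed finite set. Hence the number of centers in a ball of radius 2 has a bound independent of $\eta.$

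We can therefore choose $\eta$ so small that every ball of radius $1/4$ contains a point $x$ with the following property. For all tiles with $|x-g_\nu(0)|\le1,$ the points $y_\nu=g_\nu^{-1}(x)$ are generic and outside $Z,$ and their centers have mutual distances at most $2-\eta.$ Indeed, apart from a null set, we have to avoid only a bounded number of copies of $Z$ and of thin lenses, each of volume $O(\eta).$

Any two of the $y_\nu$ lie in a common site. In a forest, this means that all lie in one site. No state of this site vanishes at all $y_\nu,$ since otherwise, by (1), points near $x$ would not be covered. Hence for each tile of the site there is a type whose three points are all among the $y_\nu.$ No second type of this tile can occur. A map of $\Gamma$ is determined by the image of one generic point. So the $g_\nu$ with center within distance 1 of $x$ are exactly the triples $g\rho_{(i,s)},\ s=1,2,3,$ where $g$ runs through a copy of the patch of the site, with marked point $x.$

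Thus all tiles come in triples with a common center. By \eqref{word}, a triple determines $g$ and $i.$ We replace it with the corresponding tile $g(A_\lambda).$ In the ball of radius $3/4$ around each of our points $x,$ the new tiles agree with a legal tiling. These balls cover $\mathbb R^d,$ so the new tiles form a legal tiling. \hfill $\Box$ \medskip

By (1), almost every point of $B\setminus Z$ is a boundary point of $T.$ This is the positive volume mentioned in Section 1. The construction fails in the plane, where the choice of rotations is impossible.

The quaquaversal reptile is a prism of depth 1 over the triangle with sides $1,\sqrt3,2.$ The orientations of the prisms in its supertiles of level $n$ become equidistributed in $SO(3)$ for $n\to\infty$ \cite{CR}. Cut the faces with integer sides into unit squares, and cut the other faces along the mirror lines of the hexagonal lattice of mesh 1 through their vertices. The cells of a doubled prism are unions of cells of its eight pieces, and the pieces meet cell to cell. So only finitely many contacts occur, and the substitution has hereditary edges and is sibling edge-to-edge. For such substitutions, the theorem of Goodman-Strauss \cite{Go} gives finite matching rules which force the tiles to form supertiles of every level. We apply Theorem \ref{T2} to these rules. Since the orientations of the copies of $T$ differ from those of the prisms by finitely many fixed maps, we obtain the following statement.

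\begin{Proposition}[A quaquaversal monotile]\hfill\\
There is a tile in $\mathbb R^3$ which admits tilings, all of which have the following properties.
\begin{enumerate}
\item[a)] Every limit distribution of the orientations in growing balls has a bounded density with respect to Haar measure on $O(3).$
\item[b)] Each orientation has frequency zero, and the closure of the set of orientations has interior points in $O(3).$
\end{enumerate}
\end{Proposition}

\end{document}
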